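\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\kkk}{\mathcal K}
\newcommand{\s}{\mathcal S}
\newcommand{\ttt}{\mathcal T}
\newcommand{\rrr}{\mathcal R}
\newcommand{\bfa}{\mathbf A}
\newcommand{\bfb}{\mathbf B}
\newcommand{\bfk}{\mathbf K}
\newcommand{\inv}{^{-1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\clop}{\operatorname{clop}}
\newcommand{\fraisse}{Fra\"\i ss\'e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\title[Ping-pong, amalgamation, and generic automorphisms]{Ping-pong, amalgamation, and generic automorphisms: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kechris and Rosendal characterized the \fraisse\ limits that have a generic automorphism, and deduced that the Cantor space has a generic homeomorphism. We give short, self-contained proofs of both results. The characterization comes from applying the Baire category theorem to a single map. For the Cantor space, a one-step ping-pong construction and an induction on word length give cofinal amalgamation. The argument is the same for any finite number of homeomorphisms, so it also proves Kwiatkowska's theorem on ample generics. Finally, we derive automatic continuity and the small index property from ample generics, using one generic sequence in place of the usual tree of generic tuples.
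\end{abstract}

\section{Introduction}

\subsection{Generic elements}
A Polish group $G$ acts on $G^n$ by simultaneous conjugation. A tuple is {\it generic} if its orbit is comeager, and $G$ has {\it ample generics} if generic $n$-tuples exist for all $n$. Truss \cite{truss} asked for a combinatorial description of the homogeneous structures that have a generic automorphism. Akin, Hurley and Kennedy \cite{ahk} asked whether the homeomorphism group $H(2^\N)$ of the Cantor space has a generic element. Kechris and Rosendal \cite{kr} answered both questions and went on to study the consequences of ample generics.

This paper reproves their main result, by which we mean the characterization together with its application to $H(2^\N)$ (Theorems \ref{criterion} and \ref{cantor}). It also reproves their automatic continuity theorem (Theorem \ref{continuity}). All three statements are known, and the contribution lies in the proofs.

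\subsection{Amalgamation}
Let $\kkk$ be a \fraisse\ class of finite structures and $\bfk$ its limit. Thus $\bfk$ is countable and locally finite, its finite substructures are the members of $\kkk$ up to isomorphism, and isomorphisms between them extend to automorphisms.

Fix $n\geq1$. A {\it system} is a tuple $\s=\langle\bfa,\psi_1,\dots,\psi_n\rangle$, where $\bfa\in\kkk$ and each $\psi_i$ is an isomorphism between substructures of $\bfa$. The class of systems is denoted by $\kkk^n_p$. An {\it embedding} of $\s$ into $\ttt=\langle\bfb,\phi_1,\dots,\phi_n\rangle$ is an embedding $e\colon\bfa\to\bfb$ with $e\circ\psi_i\subseteq\phi_i\circ e$ for all $i$. When $e$ is an inclusion, $\ttt$ is an {\it extension} of $\s$. Two extensions of $\s$ {\it amalgamate over $\s$} if they have embeddings into a common system that agree on $\bfa$. We consider three properties of $\kkk^n_p$.
\begin{itemize}
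\item[(JEP)] Any two systems embed into a third.
\item[(WAP)] Each $\s$ has an extension $\ttt$, any two extensions of which amalgamate over $\s$.
\item[(CAP)] Each $\s$ has an extension $\ttt$, any two extensions of which amalgamate over $\ttt$.
\end{itemize}
CAP is equivalent to the existence of a cofinal subclass with the amalgamation property, and it implies WAP.

\begin{thm}[{\cite[Theorems 1.3 and 6.2]{kr}}]\label{criterion}
The following are equivalent:

(i) $\Aut(\bfk)$ has a generic $n$-tuple.

(ii) $\kkk^n_p$ has {\rm JEP} and {\rm WAP}.
\end{thm}

Ivanov \cite{ivanov} had earlier obtained a version for $\aleph_0$-categorical structures. The topological content of the theorem is now known as Rosendal's criterion; see \cite{bmt}, and \cite{malicki} for a recent treatment. The proofs of (ii)$\Rightarrow$(i) that we know study individual points $x$, and the sets $V\cdot x$ for all small neighborhoods $V$ of the identity. We instead observe that WAP makes the map $(g,x)\mapsto(x,g\cdot x)$ pull meager sets back to meager sets. Maps of this kind are a familiar tool; see, e.g., \cite{mt}. Our proof of (i)$\Rightarrow$(ii) is essentially that of \cite{kr}.

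\subsection{The Cantor space}
The limit of the class of finite Boolean algebras is the algebra $\clop(2^\N)$ of clopen sets, and its automorphism group is $H(2^\N)$.

\begin{thm}\label{cantor}
If $\kkk$ is the class of finite Boolean algebras, then $\kkk^n_p$ has {\rm JEP} and {\rm CAP} for every $n$. Hence $H(2^\N)$ has a comeager conjugacy class, and indeed has ample generics.
\end{thm}

The case $n=1$ is \cite[Theorem 1.5]{kr}, where the proof rests on a decomposition into three kinds of chains and a separate amalgamation for each kind. Other proofs of the existence of a generic homeomorphism are due to Akin, Glasner and Weiss \cite{agw} and to Bernardes and Darji \cite{bd}. Ample generics were obtained by Kwiatkowska \cite{kw} (see also the account in \cite{elliott}), and again by Doucha \cite{doucha}.

The arguments of Kwiatkowska and Doucha are the closest to ours. Kwiatkowska amalgamates over finite graphs in which each vertex branches in exactly one direction, and our ping-pong partitions are a variant of these. She prunes a fiber product in stages and shows, by comparing two pruning processes, that enough of it survives. Doucha colors a free group by an automaton that records the direction of its starting point, and we use the same device in Proposition \ref{normal}. He proves that the resulting subshift is of finite type and isolated, and then applies a general theorem relating subshifts to generic actions. The strategy of amalgamating partial automorphisms through their total extensions is also known; see, e.g., \cite{bkkm}.

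Our simplification is to read the automaton directly as a system. One induction shows that all tuples extending this system have the same itineraries (Lemma \ref{itineraries}), and the pairs of points with equal itineraries then form an amalgam. No chains, spirals, pruning or theory of subshifts are needed.

\subsection{Ample generics}
A topological group has {\it uniform Souslin number at most $2^{\aleph_0}$} if no non-empty open subset has $2^{\aleph_0}$ pairwise disjoint left (equivalently, right) translates. Separable groups are examples.

\begin{thm}[{\cite[Theorems 1.6 and 1.10]{kr}}]\label{continuity}
Let $G$ be a Polish group with ample generics. Then every subgroup of index less than $2^{\aleph_0}$ is open, and every homomorphism from $G$ to a topological group with uniform Souslin number at most $2^{\aleph_0}$ is continuous.
\end{thm}

As in Hodges, Hodkinson, Lascar and Shelah \cite{hhls} and in \cite{kr}, we conjugate points of one set into another by small elements that fix all earlier choices. Those papers build a binary tree of generic tuples. We keep each point and its conjugate in the same generic tuple, so that one sequence is enough.

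\subsection{Background}
Apart from the Baire category theorem, we use four textbook facts about Polish spaces; see \cite[21.6, 8.41, 8.46, 19.1]{kechris}.
\begin{itemize}
\item Analytic sets have the Baire property. So a non-meager analytic set is comeager in some non-empty open set.
\item (Kuratowski--Ulam) A subset of $X\times Y$ with the Baire property is meager, resp.\ comeager, iff comeager many of its vertical sections are.
\item (Zero-one law) Suppose a group of homeomorphisms is {\it topologically transitive}, i.e., any non-empty open set has a translate meeting any other. Then each invariant set with the Baire property is meager or comeager.
\item (Mycielski) If $X\neq\emptyset$ has no isolated points and $R\subseteq X^2$ is meager, then $X$ contains a Cantor set no two distinct points of which are $R$-related.
\end{itemize}

\section{Generic automorphisms and weak amalgamation}\label{generic}

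Put $G=\Aut(\bfk)$ and $X=G^n$, and write $g\cdot\bar f$ for the conjugation action. The pointwise stabilizers $V_A$ of finite sets $A\subseteq\bfk$ are open subgroups of countable index and form a basis at the identity.

By homogeneity, every system has a copy inside $\bfk$, and every extension of such a copy can be realized inside $\bfk$ over it. So we take systems to lie in $\bfk$ unless we say otherwise. Each system $\s=\langle\bfa,\psi_1,\dots,\psi_n\rangle$ then defines a non-empty open set
\[
[\s]=\{\bar f\in X:\psi_i\subseteq f_i\text{ for all }i\}.
\]
If $\bar f$ is a tuple of automorphisms of a structure and $\bfb$ is a finite substructure, let $\bar f|\bfb$ be the system on $\bfb$ whose $i$th map is the restriction of $f_i$ to $\bfb\cap f_i\inv(\bfb)$. For $\bar f\in[\s]$, the systems $\bar f|\bfb$ with $\bfb\supseteq\bfa$ extend $\s$, and the sets $[\bar f|\bfb]$ form a neighborhood basis at $\bar f$.

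\begin{lemma}\label{dictionary}
Let $A$ be a subset of both systems $\ttt_0$ and $\ttt_1$. Then $\ttt_0,\ttt_1$ have embeddings into a common system that agree on $A$ iff $V_A\cdot[\ttt_0]$ meets $[\ttt_1]$.
\end{lemma}

\begin{proof}
Suppose $g\in V_A$ and $\bar f\in(g\cdot[\ttt_0])\cap[\ttt_1]$. For large $\bfb$, the map $g$ and the inclusion embed $\ttt_0$ and $\ttt_1$ into $\bar f|\bfb$, and they agree on $A$.

Conversely, let $e_j\colon\ttt_j\to\rrr$ be embeddings that agree on $A$. We may assume that $e_1$ is an inclusion. Extend $e_0$ to $g\in G$. Then $g\in V_A$ and $\emptyset\neq[\rrr]\subseteq(g\cdot[\ttt_0])\cap[\ttt_1]$.
\end{proof}

Taking $A=\emptyset$, we see that JEP holds iff $G$ acts topologically transitively on $X$.

\begin{proof}[Proof of Theorem \ref{criterion}]
(ii)$\Rightarrow$(i): Consider the continuous map
\[
\theta\colon G\times X\to X\times X,\qquad\theta(g,x)=(x,g\cdot x).
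\]
Every non-empty open subset of $G\times X$ contains a set $gV_\bfa\times[\s]$, where $\s$ is a system on $\bfa$. Let $\ttt$ be the extension of $\s$ given by WAP. By Lemma \ref{dictionary}, the image of $gV_\bfa\times[\s]$ meets $[\ttt_0]\times g\cdot[\ttt_1]$ whenever $\ttt_0,\ttt_1$ extend $\ttt$. So this image is dense in the open set $[\ttt]\times g\cdot[\ttt]$.

It follows that $\theta$ pulls closed nowhere dense sets back to nowhere dense sets. By the Baire category theorem, the range of $\theta$ is not meager. This range is analytic and its vertical sections are the orbits, so by Kuratowski--Ulam some orbit is not meager. Orbits are analytic, so JEP and the zero-one law make that orbit comeager.

(i)$\Rightarrow$(ii): A comeager orbit is dense, which gives topological transitivity and hence JEP. Given a system $\s$ on $\bfa$, pick a generic $x\in[\s]$. Countably many translates of $V_\bfa\cdot x$ cover the orbit of $x$, so the closure of $V_\bfa\cdot x$ has non-empty interior. This interior is $V_\bfa$-invariant and meets $V_\bfa\cdot x$, so it contains $x$. It therefore contains $[\ttt]$ for some extension $\ttt$ of $\s$. If $\ttt_0,\ttt_1$ extend $\ttt$, then $[\ttt_0]$ and $[\ttt_1]$ both meet $V_\bfa\cdot x$. By Lemma \ref{dictionary}, they amalgamate over $\s$.
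\end{proof}

\section{A ping-pong normal form}

In this section and the next, $\bfk=\clop(2^\N)$. Let $F$ be the free group on $s_1,\dots,s_n$, and let $L=\{s_1^{\pm1},\dots,s_n^{\pm1}\}$ be the set of {\it letters}. For $\bar f\in H(2^\N)^n$, let $w\mapsto f_w$ be the homomorphism $F\to H(2^\N)$ that sends $s_i$ to $f_i$.

\begin{defi}
A {\em ping-pong partition} is a finite partition $Q$ of $2^\N$ into non-empty clopen {\em pieces}, each having a {\em type} in $L\cup\{1\}$, together with a surjection
\[
\{\text{pieces not of type }s\inv\}\longrightarrow\{\text{pieces of type }s\},\qquad q\mapsto s*q,
\]
for each letter $s$.
\end{defi}

For a piece $r$ of type $s\in L$, let $\hat r$ be the union of the pieces $q$ with $s*q=r$. These sets $\hat r$, together with the pieces of type $s\inv$, partition $2^\N$ into non-empty sets. Using this for $s=s_i$ and for $s=s_i\inv$, we see that
\[
\phi_i(\hat r)=r\quad(r\text{ of type }s_i),\qquad\phi_i(r)=\hat r\quad(r\text{ of type }s_i\inv)
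\]
is a bijection between two such partitions. So $\phi_i$ defines an isomorphism between two subalgebras of the algebra $\bfa_Q$ generated by $Q$. Put $\ttt_Q=\langle\bfa_Q,\phi_1,\dots,\phi_n\rangle$. Every $\bar f\in[\ttt_Q]$ satisfies
\begin{equation}\label{pingpong}
f_s(\hat r)=r\qquad\text{for each letter $s$ and each piece $r$ of type $s$.}
\end{equation}

\begin{prop}\label{normal}
Every system has an extension of the form $\ttt_Q$.
\end{prop}

\begin{proof}
Given $\s=\langle\bfa,\psi_1,\dots,\psi_n\rangle$, fix $\bar f\in[\s]$ and let $P$ be the set of atoms of $\bfa$. For each $p\in P$ and each letter $s$, choose an atom $\sigma_s(p)\in P$ that meets $f_s(p)$. Let $Q$ be the smallest subset of $P\times(L\cup\{1\})$ that contains $P\times\{1\}$ and is closed under the partial operations
\[
s*(p,t)=(\sigma_s(p),s)\qquad(s\in L,\ t\neq s\inv).
\]
Cut each $p\in P$ into non-empty clopen pieces, one for each pair $(p,t)\in Q$. Identify each piece with its pair and give it type $t$. By minimality, every piece of type $s\in L$ has the form $s*q$. So $Q$ is a ping-pong partition, and $\bfa\subseteq\bfa_Q$.

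To see that $\psi_i\subseteq\phi_i$, let $\psi_i(b)=c$. Both $b$ and $c$ are unions of members of $P$, and $f_i(b)=c$. Hence, for $p\in P$,
\[
p\subseteq b\iff\sigma_{s_i}(p)\subseteq c,\qquad\qquad p\subseteq c\iff\sigma_{s_i\inv}(p)\subseteq b.
\]
Let $d$ be an atom of the domain of $\phi_i$. Apply the first equivalence if $d=\hat r$ with $r$ of type $s_i$, and the second if $d$ is a piece of type $s_i\inv$. In both cases, either $d\subseteq b$ and $\phi_i(d)\subseteq c$, or else $d\cap b=\phi_i(d)\cap c=\emptyset$. So $b$ is in the domain of $\phi_i$ and $\phi_i(b)=c$.
\end{proof}

\section{Generic homeomorphisms}

Fix a ping-pong partition $Q$. The {\it itinerary} of a point $x\in2^\N$ under $\bar f$ is the function $F\to Q$ that sends $w$ to the piece containing $f_w(x)$.

\begin{lemma}\label{itineraries}
If $\bar f,\bar g\in[\ttt_Q]$, then every itinerary under $\bar f$ is an itinerary under $\bar g$.
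\end{lemma}

\begin{proof}
Say that a pair $(x,y)$ {\it agrees at} $w$ if $f_w(x)$ and $g_w(y)$ lie in the same piece. The ping-pong observation is this:
\begin{itemize}
\item[($*$)] If $x,y$ lie in the same piece $q$, of type $t$, then $(x,y)$ agrees at every reduced word whose rightmost letter is not $t\inv$.
\end{itemize}
Indeed, by \eqref{pingpong}, the rightmost letter $s$ moves both points into $s*q$. That piece has type $s$ and the next letter is not $s\inv$, so we can continue.

Let $Y_m(x)$ be the set of $y$ such that $(x,y)$ agrees at all reduced words of length at most $m$. These sets are closed and decrease with $m$. By compactness, it suffices to prove that $Y_m(x)\neq\emptyset$ for all $x$, which we do by induction on $m$.

Clearly $x\in Y_0(x)$. For the step from $m$ to $m+1$, let $x$ lie in the piece $q$, of type $t$. If $t=1$, then $x\in Y_{m+1}(x)$ by ($*$). Otherwise put $x'=f_t\inv(x)$, choose $y'\in Y_m(x')$, and put $y=g_t(y')$. By \eqref{pingpong} we have $x'\in\hat q$. Since $y'$ is in the same piece as $x'$, also $y'\in\hat q$, and so $y\in q$. Now $(x,y)$ agrees at each reduced word $ut\inv$ of length at most $m+1$, because $(x',y')$ agrees at $u$. It agrees at all other reduced words by ($*$). So $y\in Y_{m+1}(x)$.
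\end{proof}

\begin{proof}[Proof of Theorem \ref{cantor}]
For CAP, by Proposition \ref{normal} it is enough to amalgamate two extensions $\ttt_0,\ttt_1$ of a system $\ttt_Q$. Pick $\bar f\in[\ttt_0]$ and $\bar g\in[\ttt_1]$, and let
\[
Z=\{(x,y):\text{the itinerary of $x$ under $\bar f$ equals that of $y$ under $\bar g$}\}.
\]
Each $h_i=f_i\times g_i$ restricts to a homeomorphism of the compact set $Z$. By Lemma \ref{itineraries}, both projections $\pi_0,\pi_1\colon Z\to2^\N$ are onto. So the maps $e_j(b)=\pi_j\inv(b)$ embed $\clop(2^\N)$ into $\clop(Z)$, and
\[
e_0\circ f_i=h_i\circ e_0,\qquad e_1\circ g_i=h_i\circ e_1.
\]
They agree on $\bfa_Q$, since the two coordinates of a point of $Z$ lie in the same piece. Let $\bfb$ be the finite subalgebra of $\clop(Z)$ generated by the images of $\ttt_0$ and $\ttt_1$. Then $e_0$ and $e_1$ embed $\ttt_0$ and $\ttt_1$ into $\bar h|\bfb$, and this is an amalgam over $\ttt_Q$.

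For arbitrary systems $\ttt_0,\ttt_1$, the same construction with $Z=2^\N\times2^\N$ proves JEP. The last assertion of the theorem now follows from Theorem \ref{criterion}.
\end{proof}

\section{Consequences of ample generics}

Let $G$ be a Polish group with ample generics. We count the empty tuple as generic.

\subsection{Extending a generic tuple}

\begin{lemma}\label{step}
Let $A\subseteq G$ be non-meager, and let $B\subseteq G$ be non-meager in every non-empty open set. Let $\bar z$ be a generic tuple and $N$ an open neighborhood of $1$. Then there are $x\in A$, $y\in B$ and $f\in N$ such that $f$ commutes with the entries of $\bar z$, $y=fxf\inv$, and $(\bar z,x,y)$ is generic.
\end{lemma}

\begin{proof}
For any tuple $\bar u$, put $D(\bar u)=\{x:(\bar u,x)\text{ is generic}\}$. By Kuratowski--Ulam, $D(\bar u)$ is comeager for comeager many $\bar u$ of each length. This property is invariant under conjugation, so it holds for every generic $\bar u$.

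Choose $x\in A\cap D(\bar z)$, and let $C$ be the centralizer of $\bar z$. There is only one comeager orbit in each dimension, so $D(\bar z)=\{fxf\inv:f\in C\}$. Since $C$ is covered by countably many left translates of $N\cap C$, the analytic set $\{fxf\inv:f\in N\cap C\}$ is not meager. It is thus comeager in some non-empty open set, and so contains a point $y\in B\cap D(\bar z,x)$.
\end{proof}

\subsection{Automatic continuity and small index}

\begin{prop}\label{six}
Suppose $1\in W=W\inv\subseteq G$, and every subset of $G$ of size $2^{\aleph_0}$ contains distinct $g,h$ with $g\inv h\in W$. Then $W^6$ is a neighborhood of $1$.
\end{prop}

\begin{proof}
The set $W$ is not meager. Otherwise $G$ would have no isolated points and $\{(g,h):g\inv h\in W\}$ would be meager, so Mycielski's theorem would contradict the hypothesis.

If $W^3$ is comeager in a non-empty open set, then $gW^3$ meets $W^3$ for all $g$ near $1$, and we are done. So assume that $G\setminus W^3$ is non-meager in every non-empty open set. Fix a complete compatible metric $d$ on $G$. Apply Lemma \ref{step} repeatedly, with $\bar z=(x_0,y_0,\dots,x_{k-1},y_{k-1})$ at step $k$, to obtain $x_k,y_k,f_k$ such that
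\begin{enumerate}
\item $x_k\in W$ and $y_k=f_kx_kf_k\inv\notin W^3$,
\item $f_k$ commutes with $x_j$ and $y_j$ for all $j<k$,
\item $d(p,pf_k)<2^{-k}$ for each of the finitely many products $p=f_0^{\epsilon_0}\cdots f_{k-1}^{\epsilon_{k-1}}$ with $\epsilon_j\in\{0,1\}$.
\end{enumerate}
By (3), the infinite product $h_a=f_0^{a(0)}f_1^{a(1)}\cdots$ converges for each $a\in2^\N$.

Suppose $a,b\in2^\N$ first differ at $k$, with $a(k)=0$. Then $h_a\inv h_b=u\inv f_kv$, where $u$ and $v$ are limits of products of elements $f_j$ with $j>k$. By (2), $u$ and $v$ commute with $x_k$ and $y_k$. So $h_a\inv h_b$ conjugates $x_k\in W$ to $y_k\notin W^3$, and therefore $h_a\inv h_b\notin W$. As $1\in W=W\inv$, the $h_a$ are distinct and form a set of size $2^{\aleph_0}$ that contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{continuity}]
A subgroup $W$ of index less than $2^{\aleph_0}$ satisfies the hypothesis of Proposition \ref{six}. Since $W^6=W$, it is open.

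Now let $\pi\colon G\to H$ be a homomorphism, where $H$ has uniform Souslin number at most $2^{\aleph_0}$. Given a symmetric open neighborhood $U$ of $1$ in $H$, put $W=\pi\inv(U^2)$. If $g\inv h\notin W$, then $\pi(g)U$ and $\pi(h)U$ are disjoint. So $W$ satisfies the hypothesis of Proposition \ref{six}, and $\pi\inv(U^{12})\supseteq W^6$ is a neighborhood of $1$. The sets $U^{12}$ form a basis at the identity of $H$, so $\pi$ is continuous.
\end{proof}

{\bf Remark.} The corresponding argument in \cite{kr} finds a neighborhood of the identity in $W^{10}$. The exponent drops to $6$ because we test the quotients $h_a\inv h_b$ directly, instead of covering $G$ by translates of $W$.

\begin{thebibliography}{99}

\bibitem{agw} E. Akin, E. Glasner and B. Weiss, {\it Generically there is but one self homeomorphism of the Cantor set}, Trans. Amer. Math. Soc. 360 (2008), 3613--3630.

\bibitem{ahk} E. Akin, M. Hurley and J. Kennedy, {\it Dynamics of topologically generic homeomorphisms}, Mem. Amer. Math. Soc. 164 (2003).

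\bibitem{bkkm} A. Barto\v s, W. Kubi\'s, A. Kwiatkowska and M. Malicki, {\it Generic dc-automorphisms of two-sorted ultrametric spaces}, arXiv:2606.11498.

\bibitem{bmt} I. Ben Yaacov, J. Melleray and T. Tsankov, {\it Metrizable universal minimal flows of Polish groups have a comeagre orbit}, Geom. Funct. Anal. 27 (2017), 67--77.

\bibitem{bd} N. C. Bernardes Jr. and U. B. Darji, {\it Graph theoretic structure of maps of the Cantor space}, Adv. Math. 231 (2012), 1655--1680.

\bibitem{doucha} M. Doucha, {\it Strong topological Rokhlin property, shadowing, and symbolic dynamics of countable groups}, arXiv:2211.08145.

\bibitem{elliott} L. Elliott, {\it On constructing topology from algebra}, arXiv:2601.13279.

\bibitem{hhls} W. Hodges, I. Hodkinson, D. Lascar and S. Shelah, {\it The small index property for $\omega$-stable $\omega$-categorical structures and for the random graph}, J. London Math. Soc. 48 (1993), 204--218.

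\bibitem{ivanov} A. A. Ivanov, {\it Generic expansions of $\omega$-categorical structures and semantics of generalized quantifiers}, J. Symbolic Logic 64 (1999), 775--789.

\bibitem{kechris} A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{kr} A. S. Kechris and C. Rosendal, {\it Turbulence, amalgamation, and generic automorphisms of homogeneous structures}, Proc. London Math. Soc. 94 (2007), 302--350; arXiv:math/0409567.

\bibitem{kw} A. Kwiatkowska, {\it The group of homeomorphisms of the Cantor set has ample generics}, Bull. London Math. Soc. 44 (2012), 1132--1146.

\bibitem{malicki} M. Malicki, {\it Rokhlin properties in homeomorphism groups of compact metric spaces}, arXiv:2608.10960.

\bibitem{mt} J. Melleray and T. Tsankov, {\it Generic representations of abelian groups and extreme amenability}, Israel J. Math. 198 (2013), 129--167.

\bibitem{truss} J. K. Truss, {\it Generic automorphisms of homogeneous structures}, Proc. London Math. Soc. 65 (1992), 121--141.

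\end{thebibliography}

\end{document}
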